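\documentclass[11pt,reqno]{amsart}
\usepackage{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{mainth}{Theorem}
\renewcommand{\themainth}{\Alph{mainth}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\bC}{\mathbb C}
\newcommand{\bQ}{\mathbb Q}
\newcommand{\bR}{\mathbb R}
\newcommand{\bZ}{\mathbb Z}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\PsAut}{PsAut}
\DeclareMathOperator{\Bir}{Bir}
\DeclareMathOperator{\Nef}{Nef}
\DeclareMathOperator{\Eff}{Eff}
\DeclareMathOperator{\GL}{GL}
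\DeclareMathOperator{\age}{age}
\DeclareMathOperator{\Supp}{Supp}
\newcommand{\Mov}{\overline{\operatorname{Mov}}}

\begin{document}

\title[The cone conjecture for Borcea--Voisin varieties]{The Kawamata--Morrison Cone Conjecture for\\ Borcea--Voisin Varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A Borcea--Voisin variety is a minimal model of the quotient of a product of $K$-trivial manifolds by the volume-preserving part of a product of finite groups. We prove the nef and movable Cone Conjectures for these varieties, under an explicit lower bound on the number of factors. This covers the Borcea--Voisin threefolds, their analogues of order three, and the Cynk--Hulek manifolds. More generally, we prove both conjectures for every $K$-trivial minimal variety with a finite morphism onto a rationally connected variety of the same Picard number. The proof uses Xu's theorem on rationally connected pairs and, in dimension at least four, the recently announced log abundance theorem.
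\end{abstract}

\maketitle

\section{Introduction}

\subsection{The cone conjecture}
We work over $\bC$. By a \emph{$K$-trivial minimal variety} we mean a projective $\bQ$-factorial terminal variety $X$ with $K_X\equiv0$. The contractions of $X$ and its other minimal models are recorded by the nef cone $\Nef(X)$ and the closed movable cone $\Mov(X)$ in the real N\'eron--Severi space $N^1(X)$. Both cones can have infinitely many extremal rays. Morrison \cite{Mor93} and Kawamata \cite{Kaw97} predicted that the symmetries of $X$ are the only cause of this.

Let $\Eff(X)$ be the cone spanned by the effective divisors. For a cone $C\subset N^1(X)$ we put $C^e=C\cap\Eff(X)$, and we write $C^+$ for the convex hull of the rational points of $\overline C$.

\begin{conjecture}[Kawamata--Morrison]\label{conj}
Let $X$ be a $K$-trivial minimal variety.
\begin{enumerate}
\item[(i)] The action of $\Aut(X)$ on $\Nef(X)^e$ has a rational polyhedral fundamental domain.
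\item[(ii)] The action of $\Bir(X)$ on $\Mov(X)^e$ has a rational polyhedral fundamental domain.
\end{enumerate}
\end{conjecture}

Morrison's version has $\Nef(X)^+$ and $\Mov(X)^+$ in place of the effective cones. Totaro \cite{Tot10} extended the conjecture to klt pairs $(V,\Delta)$ with $K_V+\Delta\equiv0$. The groups are then the automorphism group $\Aut(V,\Delta)$ and the group $\PsAut(V,\Delta)$ of birational self-maps of the pair that are isomorphisms in codimension one.

The conjecture is known for surfaces \cite{Tot10}, for abelian varieties \cite{Pr12} and for irreducible holomorphic symplectic manifolds \cite{Mar11,AV17}. Xu \cite{Xu26} has recently proved it for rationally connected pairs of dimension $n$, under the following statement.

\begin{quote}
$(\mathrm{GMM}_n)$\quad Every projective log canonical pair of dimension at most $n$ with pseudo-effective log canonical divisor has a good minimal model.
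\end{quote}

This is classical for $n\le3$. A proof for all $n$ has been announced by OpenAI; see the remark after \cite[Assumption 1.1]{Xu26}. We display the statement wherever it is used.

\subsection{The cone conjecture under ramified quotients}
Monti and Quedo \cite{MQ24} treated generalized hyperelliptic varieties, that is, free quotients of abelian varieties. Gachet \cite{Gac25} went on to arbitrary finite quotients of products of abelian varieties, primitive symplectic varieties and certain rational surfaces.

When a group $G$ acts on $Y$ with fixed points, these descent results concern the singular variety $Y/G$, whose divisor classes are the invariant classes of $Y$. Calabi--Yau manifolds are obtained instead by resolving $Y/G$ crepantly. The nef cone of $Y/G$ is only a face of the nef cone of the resolution, and birational automorphisms of the resolution need not come from $Y$. For instance, the standard quotient of a product of three elliptic curves by $(\bZ/2)^2$ has Picard number $3$, while its crepant resolutions have Picard number $51$.

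We prove the conjecture for the resolutions in the construction of Borcea \cite{Bor97} and Voisin \cite{Voi93}, and in its generalizations.

\begin{mainth}\label{mainA}
Let $d\ge2$ be an integer and let $p$ be its smallest prime factor. For $i=1,\dots,r$, let $Y_i$ be a projective manifold of positive dimension with trivial canonical bundle, and let $H_i\le\Aut(Y_i)$ be a finite group. Suppose that $Y_i/H_i$ is rationally connected and that the character $\chi_i$ of $H_i$ on $H^0(K_{Y_i})$ has image $\mu_d$. Put
\[
Y=\prod_iY_i,\qquad G=\Bigl\{(h_i)\in\prod_iH_i:\ \prod_i\chi_i(h_i)=1\Bigr\}.
\]
Suppose that $r>d/p$ and, if $r=2$, that one of the $Y_i$ has first Betti number zero. If $n=\dim Y\ge4$, grant $(\mathrm{GMM}_n)$.

Then every $K$-trivial minimal variety $X$ birational to $Y/G$ satisfies both parts of Conjecture \ref{conj}. Moreover $\Nef(X)^e=\Nef(X)^+$ and $\Mov(X)^e=\Mov(X)^+$.
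\end{mainth}

For prime $d$, the inequality $r>d/p$ only asks for at least two factors. The groups $H_i$ may be non-abelian and may act non-trivially on $N^1(Y_i)$. The conjecture is not assumed for the factors $Y_i$.

Theorem \ref{mainA} follows from a criterion which makes no reference to the construction.

\begin{mainth}\label{mainB}
Let $X$ be a $K$-trivial minimal variety of dimension $n$. Suppose that there is a finite surjective morphism $X\to V$ onto a normal rationally connected projective variety with $\rho(V)=\rho(X)$. If $n\ge4$, grant $(\mathrm{GMM}_n)$.

Then $X$ satisfies both parts of Conjecture \ref{conj}. Moreover $\Nef(X)^e=\Nef(X)^+$ and $\Mov(X)^e=\Mov(X)^+$.
\end{mainth}

The morphism need not be Galois. The proof runs in the direction opposite to that of \cite{MQ24,Gac25}: the conjecture is lifted from $V$ to $X$. We put on $V$ a klt Calabi--Yau boundary supported exactly on the branch divisor. The symmetries of this pair permute a finite set of covers, so a subgroup of finite index lifts to $X$. To deduce Theorem \ref{mainA}, we show that the residual cyclic group $(\prod_iH_i)/G$ fixes every crepant divisor over $Y/G$.

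These results fall short of the full conjecture, even in dimension three, and they do not cover every crepant resolution of a quotient of an abelian variety. The deep input is Xu's theorem. What is added here is the lifting argument and the computation that makes it applicable. Covers were used to transfer the conjecture between surfaces by Totaro \cite{Tot10} and by Brandhorst, Martin and Schnieders \cite{BMS26}; the latter suggest studying Calabi--Yau varieties through their realizations as Galois covers. The descent of Calabi--Yau boundaries under finite morphisms goes back to Fujino and Gongyo \cite{FG12}.

In Section \ref{sec.BV} we introduce the varieties and give examples. Sections \ref{sec.crepant} and \ref{sec.convex} collect what we need on crepant divisors and on convex cones. Theorem \ref{mainB} is proved in Section \ref{sec.covers}, and Theorem \ref{mainA} in Section \ref{sec.proof}.

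\section{Borcea--Voisin varieties}\label{sec.BV}
\noindent Here we fix the notation and list some families to which Theorem \ref{mainA} applies.

Let $Y_i$, $H_i$, $\chi_i$, $Y$ and $G$ be as in that theorem. Put $H=\prod_iH_i$ and $\chi=\prod_i\chi_i$. Then $G=\ker\chi$ and $H/G\simeq\mu_d$.

Since $G$ preserves a volume form on $Y$, no non-trivial element of $G$ fixes a divisor pointwise. Hence $Y\to Y/G$ is \'etale in codimension one, and $Y/G$ is klt with trivial canonical divisor. In particular $Y/G$ is canonical. By \cite[Corollary 1.4.3]{BCHM} it has a projective crepant $\bQ$-factorial terminal model.

\begin{definition}
A \emph{Borcea--Voisin variety} associated with these data is a $K$-trivial minimal variety birational to $Y/G$.
\end{definition}

\begin{example}[Threefolds]\label{ex.three}
Let $S$ be a projective K3 surface with a non-symplectic automorphism of order $d\in\{2,3\}$ having a fixed point, so that the quotient is rational. Let $E$ be an elliptic curve with a group automorphism of order $d$. For $d=2$, the crepant resolutions of $(S\times E)/G$ are the threefolds of Borcea and Voisin \cite{Bor97,Voi93}. For $d=3$ they include those of Rohde \cite{Roh09}. Theorem \ref{mainA} applies to all of them and to all their flops, and needs only the classical minimal model theory of threefolds.
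\end{example}

\begin{example}[Quotients of abelian varieties]
Let every $Y_i$ be an elliptic curve, with $H_i=\mu_d$ acting by group automorphisms. Then
\[
Y/G=(E_1\times\dots\times E_n)/\mu_d^{\,n-1}.
\]
Theorem \ref{mainA} applies for $d=2,3,4$ and $n\ge3$, and for $d=6$ and $n\ge4$. For $d=2,3$ this gives the Calabi--Yau manifolds of Cynk and Hulek \cite{CH07}. More generally, the $Y_i$ can be any abelian varieties with rationally connected quotients.
\end{example}

\begin{example}[Fourfolds]
Take two projective K3 surfaces with non-symplectic automorphisms of the same prime order, both having fixed points. Theorem \ref{mainA} applies to the minimal models of the resulting quotient, whether or not they are smooth.
\end{example}

\begin{remark}
The cones in question are often not polyhedral. In Example \ref{ex.three}, take $d=2$ and choose $S$ with $\Aut(S)$ infinite and with the involution acting trivially on $N^1(S)$. By the Torelli theorem the involution is central in $\Aut(S)$. So $\Aut(S)$ acts birationally on the threefold $X$, with infinite image in $\GL(N^1(X))$. This is impossible if $\Mov(X)$ is rational polyhedral.
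\end{remark}

We shall use the following standard fact.

\begin{lemma}\label{lem.regular}
A birational map between $K$-trivial minimal varieties is an isomorphism in codimension one. A birational self-map of such a variety $X$ that acts trivially on $N^1(X)$ is an automorphism.
\end{lemma}

\begin{proof}
The first assertion is \cite[Theorem 3.52]{KM98}. Let $\varphi$ act trivially on $N^1(X)$ and let $A$ be an ample divisor. Then $\varphi^*A$ is ample. As $\varphi$ is an isomorphism in codimension one, it identifies the section rings of $A$ and $\varphi^*A$. The induced isomorphism of their projective spectra is $\varphi$.
\end{proof}

\section{Preliminaries on crepant divisors}\label{sec.crepant}
\noindent We recall the description of crepant divisors due to Ito and Reid \cite{IR96}. We need it for a global quotient, together with an equivariance property, so we include the proof.

In this section $Y$ is a projective manifold with a nowhere vanishing holomorphic volume form $\Omega$. We write $A_Y(v)$ for the log discrepancy of a divisorial valuation $v$.

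Let $g\ne1$ be an automorphism of $Y$ of finite order $e$, and let $F$ be a component of its fixed locus. Put $\zeta=\exp(2\pi i/e)$. Near any point of $F$ there are regular functions $x_1,\dots,x_c$, forming part of a system of local coordinates, such that
\begin{equation}\label{eq.coordinates}
F=\{x_1=\dots=x_c=0\},\qquad g^*x_j=\zeta^{a_j}x_j,\qquad 0<a_j<e.
\end{equation}

\begin{definition}
The \emph{age} of $g$ along $F$ is $\age_F(g)=\frac1e\sum_ja_j$. We denote by $v_{g,F}$ the monomial valuation centred on $F$ with $v_{g,F}(x_j)=a_j$.
\end{definition}

The age is positive. Evaluating at a point of $F$ gives
\begin{equation}\label{eq.age}
g^*\Omega=\exp\bigl(2\pi i\,\age_F(g)\bigr)\,\Omega.
\end{equation}

\begin{lemma}\label{lem.equivariant}
The valuation $v_{g,F}$ does not depend on the choice of coordinates. It is fixed by every automorphism of $Y$ that commutes with $g$ and preserves $F$.
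\end{lemma}

\begin{proof}
Let $f$ be a function regular at the generic point of $F$, with $g^*f=\zeta^af$ and $0<a<e$. Every monomial in the expansion of $f$ along $F$ has weight congruent to $a$ modulo $e$. Hence $v_{g,F}(f)\ge a$.

Applying this to a second system of coordinates as in \eqref{eq.coordinates}, we see that each of the two monomial valuations is at least as large as the other on $\mathcal O_{Y,F}$. So they coincide. An automorphism as in the statement carries one such system of coordinates to another, which proves the second assertion.
\end{proof}

\begin{proposition}\label{prop.crepant}
Let $G\le\Aut(Y)$ be a finite group preserving $\Omega$, and let $E$ be an exceptional prime divisor over $Y/G$ with discrepancy zero. Then there are $g\in G\setminus\{1\}$ and a component $F$ of its fixed locus such that $\age_F(g)=1$ and $v_{g,F}$ lies over $\operatorname{ord}_E$.
\end{proposition}

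\begin{proof}
Let $v$ be a divisorial valuation of $\bC(Y)$, with value group $\bZ$, lying over $\operatorname{ord}_E$. Its inertia group in $G$ is cyclic, of order equal to the ramification index $e$. Since $Y\to Y/G$ is \'etale in codimension one, the ramification formula gives
\[
A_Y(v)=e\,A_{Y/G}(E)=e.
\]
The valuation $v$ is exceptional over the smooth variety $Y$, so $e\ge2$.

Let $g$ be the generator of the inertia group that acts on $\mathfrak m_v/\mathfrak m_v^2$ by $\zeta$. It acts trivially on the residue field of $v$, so it fixes the centre of $v$ pointwise. Let $F$ be the component of the fixed locus of $g$ containing this centre. Choose coordinates \eqref{eq.coordinates} near a point of the centre.

The element $g$ acts on $\mathfrak m_v^k/\mathfrak m_v^{k+1}$ by $\zeta^k$. Therefore $v(x_j)\equiv a_j\pmod e$, and so $v(x_j)\ge a_j$. By \eqref{eq.age}, $\age_F(g)$ is a positive integer. The divisor $D=\{x_1\cdots x_c=0\}$ has simple normal crossings, so $(Y,D)$ is log canonical near the chosen point. It follows that
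\[
e=A_Y(v)\ \ge\ \sum_jv(x_j)\ \ge\ \sum_ja_j=e\,\age_F(g)\ \ge\ e.
\]
Equality holds throughout. Thus $\age_F(g)=1$, and $v$ is a log canonical place of $(Y,D)$ with $v(x_j)=a_j$. The log canonical places of a simple normal crossing pair are monomial, so $v=v_{g,F}$.
\end{proof}

\section{Reduction theory in convex geometry}\label{sec.convex}
\noindent This section states the two results on fundamental domains that we use.

Let $\Lambda$ be a lattice, and let a group $\Gamma$ act on $\Lambda$ preserving a cone $C\subset\Lambda_\bR$. A \emph{fundamental domain} for this action is a cone $\Pi\subset C$ whose translates cover $C$, and such that $\Pi$ and $\gamma\Pi$ have disjoint interiors whenever $\gamma$ acts non-trivially.

\begin{lemma}[{\cite[Proposition-Definition 4.1, Application 4.14]{Loo14}}]\label{lem.looijenga}
Let $C\subset\Lambda_\bR$ be a non-empty open convex cone whose closure contains no line, and let $\Gamma\le\GL(\Lambda)$ preserve $C$. Suppose that $C\subset\Gamma\cdot\Pi$ for some rational polyhedral cone $\Pi\subset C^+$. Then $\Gamma\cdot\Pi=C^+$, and the action of $\Gamma$ on $C^+$ has a rational polyhedral fundamental domain.
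\end{lemma}

Looijenga's construction starts from a rational point of the open dual cone with trivial stabilizer. Such a point exists because $\Gamma$ acts faithfully and properly discontinuously on that cone.

\begin{theorem}[{\cite[Theorem 1.3]{Xu26}}]\label{thm.xu}
Let $(V,\Delta)$ be a projective $\bQ$-factorial klt pair of dimension $n$, with $K_V+\Delta\equiv0$ and $V$ rationally connected. If $n\ge4$, grant $(\mathrm{GMM}_n)$. Then the actions of $\Aut(V,\Delta)$ on $\Nef(V)^e$ and of $\PsAut(V,\Delta)$ on $\Mov(V)^e$ have rational polyhedral fundamental domains.
\end{theorem}

\section{The cone conjecture for finite covers}\label{sec.covers}
\noindent We now lift the conjecture along a finite morphism and prove Theorem \ref{mainB}.

Throughout this section, $X$ is a $K$-trivial minimal variety and $\pi\colon X\to V$ is a finite surjective morphism of degree $m$ onto a normal projective variety. Then $V$ is $\bQ$-factorial by \cite[Lemma 5.16]{KM98}. Fix a rational top-degree form on $V$, and use it to define the canonical divisors of $V$ and of all its covers. Write
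\[
K_X=\pi^*K_V+R,\qquad \Delta=\frac1m\,\pi_*R.
\]
Thus $\Delta$ is effective, and its support is the branch divisor of $\pi$.

\begin{lemma}\label{lem.boundary}
The pair $(V,\Delta)$ is klt and $K_V+\Delta\equiv0$.
\end{lemma}

\begin{proof}
We have $K_V+\Delta=\frac1m\pi_*K_X$. Let $\psi\colon W\to V$ be the normalization of $V$ in a Galois closure of $\bC(X)/\bC(V)$. Let $\mathcal G$ be the Galois group and $q\colon W\to X$ the induced morphism. Since $\psi^*\psi_*=\sum_{\gamma\in\mathcal G}\gamma^*$ and $\deg q=|\mathcal G|/m$, we get
\begin{equation}\label{eq.average}
\psi^*(K_V+\Delta)=\frac1{|\mathcal G|}\sum_{\gamma\in\mathcal G}\gamma^*q^*K_X.
\end{equation}
The right-hand side is numerically trivial, hence so is $K_V+\Delta$.

Write $q^*K_X=K_W+B$. By \cite[Proposition 5.20]{KM98}, all log discrepancies of the sub-pair $(W,B)$ are positive. The same holds for each $(W,\gamma^*B)$. Log discrepancies are affine functions of the boundary, so it also holds for the average $\overline B$ of the divisors $\gamma^*B$. By \eqref{eq.average}, $K_W+\overline B=\psi^*(K_V+\Delta)$. A second application of \cite[Proposition 5.20]{KM98} shows that $(V,\Delta)$ is klt.
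\end{proof}

\begin{lemma}\label{lem.lift}
There is a subgroup $\Gamma_0\le\PsAut(V,\Delta)$ of finite index such that every $\varphi\in\Gamma_0$ has a lift $\widetilde\varphi\in\Bir(X)$ with $\pi\circ\widetilde\varphi=\varphi\circ\pi$. If $\varphi$ is an automorphism, then so is $\widetilde\varphi$.
\end{lemma}

\begin{proof}
Consider the field extensions of $\bC(V)$ of degree $m$ that are unramified along every prime divisor of $V$ not contained in $\Supp\Delta$. Let $\mathcal C$ be the set of their isomorphism classes over $\bC(V)$. By purity of the branch locus, its elements correspond to the connected \'etale covers of degree $m$ of
\[
U=V_{\mathrm{reg}}\setminus\Supp\Delta.
\]
The fundamental group of $U$ is finitely generated, so $\mathcal C$ is finite.

An element of $\PsAut(V,\Delta)$ permutes the prime divisors of $V$ and preserves the set of components of $\Delta$. So $\PsAut(V,\Delta)$ acts on $\mathcal C$. Let $\Gamma_0$ be the stabilizer of the class of $\bC(X)$. For $\varphi\in\Gamma_0$, the automorphism $\varphi^*$ of $\bC(V)$ extends to an automorphism of $\bC(X)$, and this extension defines $\widetilde\varphi$.

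Finally, $X$ is the normalization of $V$ in $\bC(X)$. Hence $\widetilde\varphi$ is biregular whenever $\varphi$ is.
\end{proof}

\begin{lemma}\label{lem.cones}
If $\rho(V)=\rho(X)$, then $\pi^*\colon N^1(V)\to N^1(X)$ is an isomorphism defined over $\bQ$. It identifies the nef, effective and closed movable cones of $V$ with those of $X$.
\end{lemma}

\begin{proof}
The map $\pi^*$ is injective, hence bijective, with inverse $\frac1m\pi_*$. A class on $V$ is nef if and only if its pull-back is nef. Both $\pi^*$ and $\pi_*$ preserve effectivity.

As $\pi$ is finite, the pull-back of a movable divisor is movable. Conversely, let $M$ be movable on $X$ and let $P$ be a prime divisor of $V$. A general member $M'\in|M|$ contains no component of $\pi^{-1}(P)$. So $\pi_*M'\in|\pi_*M|$ does not contain $P$. Hence $\pi_*M$ is movable.
\end{proof}

\begin{proposition}\label{prop.ascent}
Suppose that $\rho(V)=\rho(X)$.
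\begin{enumerate}
\item[(i)] If $\Aut(V,\Delta)$ has a rational polyhedral fundamental domain on $\Nef(V)^e$, then $X$ satisfies Conjecture \ref{conj}(i) and $\Nef(X)^e=\Nef(X)^+$.
\item[(ii)] If $\PsAut(V,\Delta)$ has a rational polyhedral fundamental domain on $\Mov(V)^e$, then $X$ satisfies Conjecture \ref{conj}(ii) and $\Mov(X)^e=\Mov(X)^+$.
\end{enumerate}
\end{proposition}

\begin{proof}
We prove (ii). Let $\Pi_V$ be the given fundamental domain and let $\Gamma_0$ be as in Lemma \ref{lem.lift}. Choose $\varphi_1,\dots,\varphi_k$ with $\PsAut(V,\Delta)=\bigcup_j\varphi_j\Gamma_0$, and put
\[
\Pi_0=\varphi_1^*\Pi_V+\dots+\varphi_k^*\Pi_V.
\]
This cone is rational polyhedral. It lies in the convex cone $\Mov(V)^e$, and its translates by $\Gamma_0$ cover $\Mov(V)^e$.

Let $\Pi=\pi^*\Pi_0$. For $\varphi\in\Gamma_0$, both $\varphi$ and $\widetilde\varphi$ are isomorphisms in codimension one, the latter by Lemma \ref{lem.regular}. Hence $\widetilde\varphi^{\,*}\pi^*=\pi^*\varphi^*$ on $N^1(V)$. By Lemma \ref{lem.cones},
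\[
\Bir(X)\cdot\Pi=\Mov(X)^e.
\]

Let $C$ be the interior of $\Mov(X)$. Its points are big classes, so $C\subset\Mov(X)^e$. Also $\Pi\subset C^+$, because $\Pi$ is spanned by rational points of $\overline C$. Apply Lemma \ref{lem.looijenga} to the image of $\Bir(X)$ in the automorphism group of the lattice of integral Weil divisor classes. It gives
\[
\Mov(X)^e=\Bir(X)\cdot\Pi=\Mov(X)^+,
\]
together with a rational polyhedral fundamental domain.

The proof of (i) is the same, with the nef cones in place of the movable cones and $\Gamma_0\cap\Aut(V,\Delta)$ in place of $\Gamma_0$. The lifts are then automorphisms, by Lemma \ref{lem.lift}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mainB}]
By Lemma \ref{lem.boundary}, Theorem \ref{thm.xu} applies to $(V,\Delta)$. We conclude by Proposition \ref{prop.ascent}.
\end{proof}

For Galois covers, the hypothesis can be checked on any one minimal model.

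\begin{corollary}\label{cor.group}
Let $X$ be a $K$-trivial minimal variety of dimension $n$, and let $Q\le\Bir(X)$ be a finite group acting trivially on $N^1(X)$. Suppose that $\bC(X)^Q$ is the function field of a rationally connected variety. If $n\ge4$, grant $(\mathrm{GMM}_n)$. Then the conclusions of Theorem \ref{mainB} hold for every $K$-trivial minimal variety $X'$ birational to $X$.
\end{corollary}

\begin{proof}
By Lemma \ref{lem.regular}, strict transform identifies $N^1(X)$ with $N^1(X')$ equivariantly. So $Q$ acts trivially on $N^1(X')$ and, by the same lemma, it acts on $X'$ by automorphisms.

The quotient $V=X'/Q$ is normal, projective and rationally connected. Moreover $N^1(V)=N^1(X')^Q=N^1(X')$. Thus Theorem \ref{mainB} applies to $X'\to V$.
\end{proof}

\section{Proof of the main theorem}\label{sec.proof}
\noindent We return to the notation of Section \ref{sec.BV} and assume the hypotheses of Theorem \ref{mainA}. Note that $r>d/p\ge1$, so $r\ge2$.

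Let $f\colon X\to Z=Y/G$ be a projective crepant $\bQ$-factorial terminal model. The group $Q=H/G$ acts on $Z$, and hence birationally on $X$. Since $Z$ is $\bQ$-factorial, the space $N^1(X)$ is spanned by $f^*N^1(Z)$ and the classes of the $f$-exceptional prime divisors. We show that $Q$ fixes both kinds of classes.

\subsection{The classes coming from the quotient}

\begin{lemma}\label{lem.invariant}
The group $Q$ acts trivially on $N^1(Z)=N^1(Y)^G$.
\end{lemma}

\begin{proof}
The space $N^1(Y)$ embeds equivariantly in
\[
H^2(Y,\bR)=\bigoplus_iH^2(Y_i,\bR)\ \oplus\ \bigoplus_{i<j}H^1(Y_i,\bR)\otimes H^1(Y_j,\bR).
\]
The group $H$ acts on a summand of the first kind through $H_i$, and on a summand of the second kind through $H_i\times H_j$.

All the characters $\chi_i$ have the same image. Hence $G$ surjects onto each $H_i$ and, if $r\ge3$, onto each $H_i\times H_j$. If $r=2$, the summand of the second kind vanishes by hypothesis. So $G$ and $H$ have the same invariants in $H^2(Y,\bR)$.
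\end{proof}

\subsection{The exceptional divisors}

\begin{proposition}\label{prop.fixed}
The group $Q$ fixes every $f$-exceptional prime divisor.
\end{proposition}

\begin{proof}
Let $E$ be such a divisor. It has discrepancy zero over $Z$. By Proposition \ref{prop.crepant}, there is a valuation $v=v_{g,F}$ over $\operatorname{ord}_E$ with $g=(g_1,\dots,g_r)\in G$ and $\age_F(g)=1$. We have $F=\prod_iF_i$, where $F_i$ is a component of the fixed locus of $g_i$.

Let $H_v$ be the stabilizer of $v$ in $H$. The image of $H_v$ in $Q$ fixes $E$. It therefore suffices to prove that $\chi(H_v)=\mu_d$.

Suppose first that $g_i=1$ for some $i$. Then $F_i=Y_i$, so the factor $H_i\le H$ commutes with $g$ and preserves $F$. By Lemma \ref{lem.equivariant}, $H_i\le H_v$. Since $\chi(H_i)=\mu_d$, we are done.

Suppose now that $g_i\ne1$ for all $i$. Each element $(1,\dots,1,g_i,1,\dots,1)$ of $H$ commutes with $g$ and fixes $F$ pointwise. By Lemma \ref{lem.equivariant}, it lies in $H_v$. Let $k$ be the order of $\chi(H_v)$. Then $\chi_i(g_i)^k=1$ for every $i$. By \eqref{eq.age}, applied on $Y_i$, the positive number $\age_{F_i}(g_i)$ belongs to $\frac1k\bZ$. Hence
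\[
1=\age_F(g)=\sum_{i=1}^r\age_{F_i}(g_i)\ \ge\ \frac rk.
\]
Thus $k\ge r>d/p$. But $k$ divides $d$, and the largest proper divisor of $d$ is $d/p$. Therefore $k=d$.
\end{proof}

\subsection{Proof of Theorem \ref{mainA}}

\begin{proof}
By Lemma \ref{lem.invariant} and Proposition \ref{prop.fixed}, the finite group $Q\le\Bir(X)$ acts trivially on $N^1(X)$. Its field of invariants is
\[
\bC(X)^Q=\bC(Y)^H=\bC\Bigl(\prod_iY_i/H_i\Bigr).
\]
A product of rationally connected varieties is rationally connected. Corollary \ref{cor.group} now gives the theorem for every $K$-trivial minimal variety birational to $Y/G$.
\end{proof}

\end{document}
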